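\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\CP{\mathbb{CP}^2}
\def\CPb{\overline{\mathbb{CP}}{}^2}
\def\rd{\mathring{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weyl curvature gaps for shrinkers]{Gap theorems for the half Weyl curvature of four-dimensional shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C24, 53E20}
\keywords{Gradient shrinking Ricci soliton; four-manifold; half Weyl curvature; gap theorem; isotropic curvature; orbifold limit}

\begin{abstract}
We prove that every closed oriented four-dimensional shrinker other than $\SS^4$ and $\CPb$ satisfies $\int|W^+|^2dv>\varepsilon_0(2\chi+3\tau)$ with a universal constant $\varepsilon_0>0$. Up to the value of the constant, this extends Gursky's gap theorem from Einstein metrics to shrinkers, with no assumption on the Ricci curvature or on $\delta W^+$. It follows from a local gap theorem for complete shrinkers with bounded entropy. We also prove an explicit conformally invariant sphere theorem and a sharp weighted gap theorem, in which only the Weyl curvature is pinched.
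\end{abstract}
\maketitle

\section{Introduction}

A \emph{shrinker} is a complete connected Riemannian manifold $(M,g)$ together with a smooth function $f$ such that
\begin{equation}\label{Eq1}
Ric+\nabla^2f=\tfrac12 g.
\end{equation}
Shrinkers generalize positive Einstein metrics and model singularities of the Ricci flow. Throughout the paper $M$ has dimension four, and $f$ is normalized by $R+|\nabla f|^2=f$, where $R$ is the scalar curvature. Perelman's entropy is then
\[
\mu(g)=\log\Big((4\pi)^{-2}\int_Me^{-f}dv\Big).
\]

Chen and Wang \cite{ChW} classified the shrinkers whose half Weyl curvature $W^+$ vanishes; see also \cite{CaCh}. They are
\begin{equation}\label{list}
\RR^4,\qquad \SS^4,\qquad \CPb,\qquad\text{finite quotients of }\SS^3\times\RR,
\end{equation}
where $\CPb$ is the Fubini--Study plane with the reversed orientation. For Einstein metrics this class is isolated in a strong sense. By Gursky \cite{Gu} and Gursky--LeBrun \cite{GL}, a closed oriented Einstein manifold with $R>0$ and $W^+\not\equiv0$ satisfies
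\begin{equation}\label{gursky}
\int_M|W^+|^2dv\ge\frac{4\pi^2}{3}\big(2\chi(M)+3\tau(M)\big),
\end{equation}
where $\chi$ is the Euler number and $\tau$ is the signature.

It is natural to ask whether shrinkers have such a gap. The difficulty is that the equation for $W^+$ on a shrinker has a source term quadratic in the Ricci curvature. Earlier results control this term by a further hypothesis. Cao and Tran \cite{CT} obtained \eqref{gursky} with the constant $4\pi^2/11$ under an integral bound on the divergence $\delta W^+$. Catino \cite{Cat} assumed that the Weyl and traceless Ricci tensors are both small in $L^2$. The pinching condition of Cao, Ribeiro and Zhou \cite{CRZ} involves the source term itself. Most recently, Cao and Wu \cite{CW} combined integral bounds on $\delta W^\pm$, or on the source term, with a pinching of the biorthogonal curvature.

In this paper we show that the gap exists without any such hypothesis. The first result applies to compact and noncompact shrinkers. It only requires $W^+$ to be small on the compact set $\{f\le3\}$, which has nonempty interior because $\min f\le2$.

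\begin{theorem}\label{Gap1}
For every $\Lambda>0$ there is $\varepsilon(\Lambda)>0$ with the following property. If $(M,g,f)$ is an oriented four-dimensional shrinker with $\mu(g)\ge-\Lambda$ and
\[
\int_{\{f\le3\}}|W^+|^2dv\le\varepsilon(\Lambda),
\]
then $(M,g)$ is one of the spaces \eqref{list}.
\end{theorem}

For closed shrinkers the entropy bound can be removed if the integral is normalized as in \eqref{gursky}. This is the main result.

\begin{theorem}\label{Gap2}
There is a universal constant $\varepsilon_0>0$ such that every closed oriented four-dimensional shrinker satisfying
\begin{equation}\label{pinch}
\int_M|W^+|^2dv\le\varepsilon_0\big(2\chi(M)+3\tau(M)\big)
\end{equation}
is isometric to $\SS^4$ or $\CPb$ with its standard metric.
\end{theorem}

\begin{remark}
The scope of the two theorems is as follows.
\begin{itemize}
\item[(1)] Nothing is assumed about $W^-$, the Ricci curvature or the diameter. In particular, curvature may a priori concentrate in anti-self-dual bubbles.
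\item[(2)] The proof gives $\varepsilon_0=2\pi^2/9$ unless the universal cover has $b^+=0$ and $1\le b^-\le3$. In those three cases $\varepsilon_0$ comes from a compactness argument and is not explicit.
\item[(3)] We do not know whether the sharp inequality \eqref{gursky} holds for shrinkers, or whether $\varepsilon(\Lambda)$ can be chosen independent of $\Lambda$.
\end{itemize}
\end{remark}

To prove Theorem \ref{Gap1}, we take an orbifold limit of counterexamples \cite{HM}. The main step is to show that curvature can concentrate only at points where the limit has $R=3$ (Proposition \ref{obstr}). This is done by integrating the soliton equation over a two-sphere in a bubble. The obstruction is of the type discovered by Biquard \cite{Bi} for Einstein metrics, developed by Ozuch \cite{Oz}, and studied for solitons by Deruelle and Ozuch \cite{DO}. Our argument needs no gluing description and no analysis of necks. Since the possible limits have $R\le2$, the convergence is smooth, and the rigidity of the spaces \eqref{list} finishes the proof.

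When both halves of the Weyl curvature are small, the constants are explicit. Let $Y$ denote the Yamabe constant of $[g]$.

\begin{theorem}\label{Gap3}
A closed oriented four-dimensional shrinker with $\int_M|W|^2dv\le Y^2/192$ is isometric to $\SS^4$. A closed four-dimensional shrinker with
\[
\int_M|W|^2dv\le\frac{8\pi^2}{9}\chi(M)
\]
is isometric to $\SS^4$ or $\mathbb{RP}^4$.
\end{theorem}

Both conditions are conformally invariant. The first is Catino's condition \cite{Cat} with the Ricci term deleted. For general metrics with $Y>0$, Chang, Gursky and Yang \cite{CGY} determined the diffeomorphism type when $\int_M|W|^2dv<4\pi^2\chi(M)$.

The last result is sharp and needs neither compactness nor an entropy bound. Let $\lambda_3^\pm$ be the largest eigenvalue of $W^\pm$, and let $dm$ be the probability measure proportional to $e^{-f}dv$.

\begin{theorem}\label{Gap4}
Let $(M,g,f)$ be an oriented four-dimensional shrinker. If
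\begin{equation}\label{weighted}
\int_M\exp\big(24\lambda_3^\pm-4\big)\,dm\le1
\end{equation}
for both signs, then $(M,g)$ is a finite quotient of $\RR^4$, $\SS^4$, $\SS^3\times\RR$ or $\SS^2\times\RR^2$. In particular, this holds if $\lambda_3^\pm\le\frac16$ everywhere. Equality in \eqref{weighted} is attained on $\SS^2\times\RR^2$.
\end{theorem}

Theorems \ref{Gap3} and \ref{Gap4} use Hamilton's differential inequality for the isotropic curvature \cite{Ha97}, in which the Ricci term has a good sign. It was applied to shrinkers with a curvature sign condition in \cite{LNW,CaXi}. We apply it to the negative part of the isotropic curvature.

Section \ref{pre} collects the background. Section \ref{bub} proves the obstruction to bubbling, and Section \ref{loc} proves Theorem \ref{Gap1}. Theorems \ref{Gap2} and \ref{Gap3} are proved in Section \ref{int}, and Theorem \ref{Gap4} in Section \ref{wei}.

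\section{Preliminaries}\label{pre}

\subsection{Curvature decomposition}
On an oriented four-manifold, the curvature operator on $\wedge^+\oplus\wedge^-$ has the form
\[
Rm=\begin{pmatrix}A&B\\B^t&W^-+\frac R{12}\end{pmatrix},\qquad A=W^++\frac R{12},
\]
where $B$ represents the traceless Ricci tensor $\rd$. It is the identity on the unit sphere. We use the Hilbert--Schmidt norm of operators, so that $|W|^2=|W^+|^2+|W^-|^2$ and
\begin{equation}\label{eig}
0\le\lambda_3^\pm\le\sqrt{2/3}\,|W^\pm|.
\end{equation}
The isotropic curvature is nonnegative exactly when $\lambda_3^\pm\le R/6$ for both signs. We write $a_1\le a_2\le a_3$ for the eigenvalues of $A$, and set
\[
v=\max\{-(a_1+a_2),0\}=\max\{\lambda_3^+-R/6,\,0\}.
\]

On a closed manifold, $Y=\inf_\phi\|\phi\|_4^{-2}\int_M(6|\nabla\phi|^2+R\phi^2)dv$. The Gauss--Bonnet and signature formulas give
\[
\int_M\Big(\frac{R^2}{24}-\frac12|\rd|^2\Big)dv=8\pi^2\chi-\|W\|_2^2=4\pi^2(2\chi+3\tau)-2\|W^+\|_2^2.
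\]
Evaluating this conformal invariant on a Yamabe minimizer gives Gursky's inequality
\begin{equation}\label{yam}
\frac{Y^2}{24}\ge8\pi^2\chi-\|W\|_2^2=4\pi^2(2\chi+3\tau)-2\|W^+\|_2^2.
\end{equation}

\subsection{Basic facts about shrinkers}
Let $\Delta_f=\Delta-\nabla_{\nabla f}$. On a shrinker,
\begin{equation}\label{ids}
R+\Delta f=2,\qquad\Delta_ff=2-f,\qquad\nabla R=2Ric(\nabla f),\qquad\int_Mf\,dm=2.
\end{equation}
We have $R\ge0$ \cite{Ch}, and $R>0$ if $M$ is closed. Hence $R\le f$ and $|\nabla f|^2\le f$. The function $f$ grows quadratically in the distance from a minimum point, with universal constants \cite{CZ,HM}, and $\pi_1(M)$ is finite \cite{Wy}. For compactly supported $\phi$, Li and Wang \cite{LW20} proved
\begin{equation}\label{sob}
\|\phi\|_4^2\le Ce^{-\mu(g)/2}\int_M(4|\nabla\phi|^2+R\phi^2)dv.
\end{equation}
If $|\nabla f|\le a$ on $B(x,r)$ and $d=d(x,\cdot)$, then by \cite{WW}
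\begin{equation}\label{comp}
\Delta_fd\le\frac3d+a\ \text{ on }B(x,r),\qquad\frac{m(B(x,r))}{m(B(x,s))}\le e^{ar}\frac{r^4}{s^4}\quad(0<s<r).
\end{equation}

We will use three further known results.

\begin{theorem}[\cite{LNW}]\label{NIC}
A four-dimensional shrinker with nonnegative isotropic curvature has universal cover $\RR^4$, $\SS^4$, $\CP$, $\SS^2\times\SS^2$, $\SS^2\times\RR^2$ or $\SS^3\times\RR$.
\end{theorem}

\begin{theorem}[\cite{HM}]\label{cpt}
A sequence of four-dimensional shrinkers $(M_i,g_i,f_i)$ with $\mu(g_i)\ge-\Lambda$, based at minimum points of $f_i$, subconverges in the pointed Gromov--Hausdorff sense to an orbifold shrinker $(X,g,f)$ with isolated singularities. The convergence of $(g_i,f_i)$ is smooth off a locally finite set, and $(g,f)$ is smooth in orbifold charts.
\end{theorem}

\begin{theorem}\label{rigid}
{\rm(1) (\cite{Yo})} A shrinker with $\mu(g)>-\delta$, for a dimensional constant $\delta>0$, is Euclidean.

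{\rm(2) (\cite{Kr,LZ})} A shrinker on $\CP$ which is sufficiently close to the Fubini--Study metric in the smooth topology is isometric to it.
\end{theorem}

The next lemma contains the differential inequalities we need.

\begin{lemma}\label{diff}
On an oriented four-dimensional shrinker, in the weak sense,
\begin{align}
\Delta_fa_1&\le a_1-2a_1^2-4a_2a_3,\label{a1}\\
\Delta_fv&\ge(1-R-3v)v=(1-6\lambda_3^++3v)v.\label{vv}
\end{align}
\end{lemma}
\begin{proof}
Hamilton's evolution equation \cite{Ha86} becomes
\[
\Delta_fA=A-2(A^2+2A^\#+BB^t),
\]
where $A^\#$ is the adjugate of $A$. Extend an eigenbasis at a point by radial parallel transport, and discard $BB^t\ge0$. This gives \eqref{a1} in the barrier sense. For $u=a_1+a_2=R/4-a_3$ it gives
\[
\Delta_fu\le u-2(a_1^2+a_2^2)-4a_3u\le u-u^2-(R-4u)u=(1-R+3u)u.
\]
This is \eqref{vv} where $v>0$, and there $R=6\lambda_3^+-6v$. Where $v=0$, the zero function is a barrier. The functions are locally Lipschitz, so the inequalities also hold weakly.
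\end{proof}

\section{An obstruction to bubbling}\label{bub}

The obstruction comes from an identity on surfaces.

\begin{lemma}\label{period}
Let $S$ be a closed oriented surface immersed in an oriented four-dimensional shrinker. Let $\omega_1,\omega_2,\omega_3$ be an orthogonal frame of $\wedge^+$ along $S$ with $|\omega_a|^2=2$, and let $\alpha$ be its connection form. Then, with a universal constant $C$,
\[
\Big|\int_S\Big(W^++\frac{3-R}6\Big)\omega_a\Big|\le C\int_S\big(|\alpha|^2+|\alpha||\nabla f|\big)\,d\mathrm{Area}.
\]
\end{lemma}
\begin{proof}
The two-forms $Rm(\omega_a)$ are the curvature forms of $\wedge^+$. With a suitable normalization of the components $\alpha_a$ of $\alpha$, we therefore have on $S$
\[
A\omega_a+B^t\omega_a=d\alpha_a+O(|\alpha|^2).
\]
Here $(B^t\omega)(U,V)=\frac12\big(\omega(\rd\, U,V)+\omega(U,\rd\, V)\big)$. By \eqref{Eq1}, $\nabla^2f=\frac{2-R}4g-\rd$. Hence for $U,V$ tangent to $S$,
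\begin{align*}
d(\iota_{\nabla f}\omega_a)(U,V)&=\omega_a(\nabla_U\nabla f,V)+\omega_a(U,\nabla_V\nabla f)+O(|\alpha||\nabla f|)\\
&=\Big(\frac{2-R}2\omega_a-2B^t\omega_a\Big)(U,V)+O(|\alpha||\nabla f|).
\end{align*}
Add half of this identity to the first one. The Ricci terms cancel:
\[
\Big(A+\frac{2-R}4\Big)\omega_a=d\Big(\alpha_a+\frac12\iota_{\nabla f}\omega_a\Big)+O(|\alpha|^2+|\alpha||\nabla f|).
\]
Since $A+\frac{2-R}4=W^++\frac{3-R}6$, Stokes' theorem proves the lemma.
\end{proof}

Let oriented shrinkers $(M_i,g_i,f_i)$ converge to $(X,g,f)$ as in Theorem \ref{cpt}. We call $p\in X$ a \emph{concentration point} if, along a subsequence, $|Rm_{g_i}|(p_i)\to\infty$ for some points $p_i\to p$. If there is no such point, then $X$ is a manifold and the convergence is smooth, because the sequence is locally noncollapsed.

\begin{proposition}\label{obstr}
Let $p$ be a concentration point.
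\begin{itemize}
\item[(1)] We have $\nabla f(p)=0$, and thus $f(p)=R(p)$.
\item[(2)] If $\int_{B(p_i,r)}|W^+|^2dv\to0$ for some $r>0$, then $R(p)=3$.
\end{itemize}
\end{proposition}
\begin{proof}
We pass to subsequences freely. Take $r$ so small that the convergence is smooth on $B(p,2r)\setminus\{p\}$. The functions $f_i$, $|\nabla f_i|$ and $R_{g_i}$ are uniformly bounded on $B(p_i,2r)$.

\emph{Step 1: the bubble.} Let $x_i$ maximize $|Rm_{g_i}|$ on $\overline B(p_i,r)$, and put $\rho_i=|Rm_{g_i}|(x_i)^{-1/2}$. Then $x_i\to p$ and $\rho_i\to0$. Set
\[
\hat g_i=\rho_i^{-2}g_i,\qquad\hat f_i=\rho_i^{-1}\big(f_i-f_i(x_i)\big).
\]
Norms of hatted quantities are taken in $\hat g_i$. We have $|\hat\nabla\hat f_i|=|\nabla f_i|\le C$, and
\[
\hat\Delta\hat f_i=\rho_i\big(2-f_i+|\hat\nabla\hat f_i|^2\big),\qquad Ric(\hat g_i)=\tfrac12\rho_i^2\hat g_i-\rho_i\hat\nabla^2\hat f_i.
\]
The metrics $\hat g_i$ have bounded curvature, and they are noncollapsed by \eqref{comp}. Elliptic estimates for these equations in harmonic coordinates give smooth convergence of $(M_i,\hat g_i,\hat f_i,x_i)$. The limit is a complete, nonflat, Ricci-flat manifold $Z$ with a harmonic function $\hat f$ of bounded gradient.

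Let $\Gamma$ be the orbifold group at $p$. Apply \eqref{comp} at $x_i$ with a fixed outer radius, let $i\to\infty$, and then let the outer radius tend to zero. This shows that the asymptotic volume ratio of $Z$ is at least $1/|\Gamma|$. Since $Z$ is not flat, $\Gamma$ is nontrivial. It acts freely on $\SS^3$ and fixes $\nabla f(p)$, which proves (1).

By \cite{CN,BKN}, a Ricci-flat four-manifold with Euclidean volume growth is asymptotically locally Euclidean (ALE). The tangent cone of $Z$ at infinity is thus a nontrivial quotient of $\RR^4$ with an isolated singularity, and it does not split off a line. By \cite{CCM}, a nonconstant harmonic function of linear growth would force such a splitting. So $\hat f$ is constant. Consequently, uniformly on $B(x_i,L\rho_i)$ for each fixed $L$,
\begin{equation}\label{small}
|\nabla f_i|\to0,\qquad\rho_i|\nabla^2f_i|\to0,\qquad R_{g_i}=f_i-|\nabla f_i|^2\to R(p).
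\end{equation}

\emph{Step 2: the unscaled tensor $W^+$ tends to zero on the bubble.} Assume from now on the hypothesis of (2). Then $W^+=0$ near $p$ in $X$. By \eqref{vv},
\[
\Delta v\ge\langle\nabla f_i,\nabla v\rangle-(C+3v)v\quad\text{on }B(p_i,r).
\]
Moreover $0\le v\le|W^+|$, so $\|v\|_2\to0$ on this ball. Test the inequality with $\eta^2v^{2k-1}$ for $k=1$ and then $k=2$, where $\eta$ is a cutoff function. The nonlinear term is at most $C\|v\|_2\|\eta v^k\|_4^2$, and it is absorbed by \eqref{sob}. This gives a local $L^8$ bound for $v$, and Moser iteration then gives $v\le C$ on $B(p_i,r/2)$.

Since $\lambda_3^+\le R/6+v$ and $W^+$ is traceless, $|A|\le C$ on that ball. So \eqref{a1} gives $\Delta_{f_i}a_1\le C$ there.

Choose $y_i$ at distance $r/2$ from $p_i$, and let $h_i=e^{-Kd(y_i,\cdot)}$. For a large fixed $K$, \eqref{comp} gives $\Delta_{f_i}h_i\ge c>0$ on $B(p_i,r/4)$. Thus $a_1-C'h_i$ is a supersolution of $\Delta_{f_i}$ for a fixed $C'$. For $s<r/4$, the minimum principle yields
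\[
\inf_{B(p_i,s)}a_1\ge\inf_{\partial B(p_i,s)}a_1-Cs.
\]
The convergence is smooth near $\partial B(p,s)$, and $a_1=R/12$ near $p$ in $X$. Letting $i\to\infty$ and then $s\to0$, we find $a_1\ge R(p)/12-o(1)$ on $B(x_i,L\rho_i)$. On the same ball $a_1+a_2+a_3\to R(p)/4$, by \eqref{small}. Therefore
\begin{equation}\label{Wsmall}
\sup_{B(x_i,L\rho_i)}|W^+_{g_i}|_{g_i}\to0.
\end{equation}

\emph{Step 3: the periods.} In particular $W^+=0$ on $Z$, so the bundle $\wedge^+Z$ is flat. The fundamental group of $Z$ is finite by volume comparison. Hence the universal cover $\widetilde Z$ is a nonflat hyperk\"ahler ALE space, with parallel frame $\omega_1,\omega_2,\omega_3$ of $\wedge^+$. By Kronheimer's classification \cite{Kro}, $\widetilde Z$ is diffeomorphic to the minimal resolution of a Kleinian singularity, and the three periods do not all vanish on any class of self-intersection $-2$. So there are an embedded two-sphere $S\subset\widetilde Z$ and an index $a$ with
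\begin{equation}\label{nonzero}
\int_S\omega_a\ne0.
\end{equation}

The sphere $S$ gives immersed spheres $S_i\subset B(x_i,L\rho_i)$ for some fixed $L$. The curvature of $\wedge^+M_i$ is given by $A$ and $B$. By \eqref{small} and \eqref{Wsmall}, its supremum $\delta_i$ along $S_i$, measured in $\hat g_i$, satisfies
\[
\delta_i\le C\rho_i^2\sup_{S_i}(|A|+|B|)=o(\rho_i).
\]

Choose frames at the two poles of $S$ converging to $(\omega_b)$, and transport them along meridians over two overlapping caps. The resulting connection forms are $O(\delta_i)$. The transition function on the overlap therefore has derivative $O(\delta_i)$, and it differs by $O(\delta_i)$ from a constant rotation. Remove this rotation and interpolate. We obtain a frame $(\omega^i_b)$ along $S_i$, normalized with respect to $g_i$, such that
\[
\rho_i^{-2}\omega_b^i\to\omega_b\ \text{ uniformly},\qquad|\alpha^i|_{g_i}\le C\rho_i^{-1}\delta_i\to0.
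\]

Now apply Lemma \ref{period} to $S_i$ and divide by $\rho_i^2$. The area of $S_i$ is $O(\rho_i^2)$, so the right side tends to zero. By \eqref{small} and \eqref{Wsmall}, the limit of the left side gives
\[
\frac{3-R(p)}6\int_S\omega_a=0.
\]
Together with \eqref{nonzero}, this proves (2).
\end{proof}

\section{The gap theorem for complete shrinkers}\label{loc}

We first identify the possible limits. The next lemma is the orbifold version of \cite{ChW}, and the proof uses the tensor $D$ of Cao and Chen \cite{CaCh}.

\begin{lemma}\label{ASD}
Let $(X,g,f)$ be an oriented orbifold shrinker with isolated singularities, with $W^+=0$ on a nonempty open set. Then $W^+\equiv0$. Moreover, either $X$ is Einstein with $f\equiv R\equiv2$, or $X$ is a quotient of $\RR^4$ or $\SS^3\times\RR$. In all cases $R\le2$.
\end{lemma}
\begin{proof}
The regular part of $X$ is connected, and $(g,f)$ is real analytic there \cite{Iv}. So $W^+\equiv0$. Suppose that $f$ is not constant, and work on the dense open set where $\nabla f\ne0$. Take an orthonormal frame with $e_1=\nabla f/|\nabla f|$.

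Let $D_{ijk}=C_{ijk}+W_{ijkl}\nabla_lf$, where the Cotton tensor $C_{ijk}$ is a multiple of $\nabla_lW_{ijkl}$. Since $W^+=0$, the two-forms $D_k=D(\cdot,\cdot,e_k)$ are anti-self-dual. On a soliton they are given by \cite{CaCh}
\[
D_k=\tfrac12\,df\wedge Ric(e_k)+\tfrac16\big(Ric(\nabla f)-R\,df\big)\wedge e_k.
\]
A decomposable anti-self-dual form is zero. Since $D_1=\frac13\,df\wedge Ric(e_1)$, it follows that $e_1$ is an eigenvector of $Ric$. Then every $D_k$ is divisible by $e_1$, so $D_k=0$. This says that $Ric$ is a multiple of $g$ on $e_1^\perp$.

By \eqref{Eq1}, the level sets of $f$ are therefore umbilic. For $a,b,c\ge2$ we have $Ric(e_1,e_a)=0$, so the traced Codazzi equation shows that each level set has locally constant mean curvature. The Codazzi equation then gives $W_{abc1}=R_{abc1}=0$. Thus $W$ is invariant under the reflection $e_1\mapsto-e_1$, which exchanges $\wedge^+$ and $\wedge^-$. Hence $W=0$.

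By Liouville's theorem, $X$ is locally modeled on the M\"obius geometry of $\SS^4$. An orbifold with such a geometric structure is covered by a manifold \cite[Proposition 13.3.2]{Th}. The universal cover is a smooth shrinker with $W=0$, $R\ge0$ and nonconstant potential. By Theorem \ref{NIC} it is $\RR^4$ or $\SS^3\times\RR$, where $R=0$ or $R=3/2$.
\end{proof}

The rigidity of $\SS^3\times\RR$ is due to Colding--Minicozzi \cite{CM} and Li--Wang \cite{LW24}. We need it for quotients too, and include a short proof. As in \cite{CM}, we use the eigenfunction which approximates the linear coordinate.

\begin{lemma}\label{cyl}
Suppose that shrinkers $(M_i,g_i,f_i)$, based at minimum points of $f_i$, converge smoothly to a manifold $X=(\SS^3\times\RR)/\Gamma$. Then $M_i$ is a finite quotient of $\SS^3\times\RR$ for large $i$.
\end{lemma}
\begin{proof}
On the limit $f=z^2/4+3/2$, and $\Gamma$ is a finite group acting on $\RR$ by $z\mapsto\pm z$. If both signs occur, the associated double cover of $X$ is trivial over $\{z\ne0\}$. It therefore extends from a large compact region to a double cover of $M_i$. Passing to these covers, we may assume $X=(\SS^3/\Gamma)\times\RR$.

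On any shrinker put $\varphi=f-2$, so that $\Delta_f\varphi=-\varphi$. All integrals in this proof are taken with respect to $dm$. For compactly supported $\psi$,
\[
\int\varphi\psi^2=2\int\psi\langle\nabla\psi,\nabla f\rangle\le\frac12\int f\psi^2+2\int|\nabla\psi|^2.
\]
Hence for all $\psi\in W^{1,2}(m)$,
\begin{equation}\label{tight}
\int f\psi^2\le4\int(\psi^2+|\nabla\psi|^2).
\end{equation}
In particular $\Delta_f$ has discrete spectrum. Let $\nu$ be its first nonzero eigenvalue, with $\Delta_fw=-\nu w$ and $\int w^2=1$. Then
\[
\tfrac12\Delta_fw^2=|\nabla w|^2-\nu w^2,\qquad\tfrac12\Delta_f|\nabla w|^2=|\nabla^2w|^2-(\nu-\tfrac12)|\nabla w|^2.
\]

We integrate these identities using cutoff functions $\eta(f/r)$, whose $f$-Laplacians are uniformly bounded. The second identity gives
\begin{equation}\label{H1}
\int|\nabla^2w|^2=\nu(\nu-\tfrac12).
\end{equation}
By \eqref{tight}, $fw^2$ and $f|\nabla w|^2$ are then integrable. So we may also integrate both identities against $\varphi$. With $I=\int\varphi w^2$, the first gives $\int\varphi|\nabla w|^2=(\nu-\frac12)I$, and the second gives
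\begin{equation}\label{H2}
\int\varphi|\nabla^2w|^2=(\nu-1)\int\varphi|\nabla w|^2=(\nu-1)(\nu-\tfrac12)I.
\end{equation}
By \eqref{H1}, $\nu\ge\frac12$. If $\nu>\frac12$, comparing \eqref{H1} and \eqref{H2} yields
\begin{equation}\label{H3}
(1-\nu)I\le(2-\min f)\,\nu.
\end{equation}

Now consider $M_i$. Since $\int f_i\,dm_i=2$, no mass escapes to infinity. Truncations of $z$, used as test functions, show that $\nu_i\to\frac12$. By \eqref{tight}, the functions $w_i$ subconverge, without loss of $L^2$ norm, to an eigenfunction on $X$ with eigenvalue $\frac12$. By \eqref{H1} its Hessian vanishes, so it equals $\pm z/\sqrt2$. Fatou's lemma gives
\[
\liminf I_i\ge\int_X\Big(\frac{z^2}4-\frac12\Big)\frac{z^2}2\,dm=1.
\]
Also $\min f_i\to\frac32$. If $\nu_i>\frac12$ for infinitely many $i$, then \eqref{H3} gives $\frac12\le\frac14$.

So for large $i$ we have $\nu_i=\frac12$ and $\nabla^2w_i=0$. Thus $M_i=N_i\times\RR$. By the three-dimensional classification \cite{CCZ}, $N_i$ is a finite quotient of $\RR^3$, $\SS^2\times\RR$ or $\SS^3$. Correspondingly $\min f_i$ is $0$, $1$ or $\frac32$, and only the last case can occur.
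\end{proof}

\begin{proof}[Proof of Theorem \ref{Gap1}]
Suppose the theorem fails. Then there are oriented shrinkers $M_i$, none of them in the list \eqref{list}, with
\[
\mu(g_i)\ge-\Lambda\qquad\text{and}\qquad\int_{\{f_i\le3\}}|W^+|^2dv\to0.
\]
Let $X$ be a limit given by Theorem \ref{cpt}. After passing to a subsequence, it inherits an orientation. We have $W^+=0$ on the nonempty open set $\{f<3\}$, so Lemma \ref{ASD} applies.

Suppose that $p$ is a concentration point. By Proposition \ref{obstr}(1) and Lemma \ref{ASD}, $f(p)=R(p)\le2$. Hence $B(p_i,r)\subset\{f_i\le3\}$ for a small $r$ and all large $i$. Proposition \ref{obstr}(2) then gives $R(p)=3$, a contradiction. So $X$ is a manifold and the convergence is smooth. There are three cases.

Case 1: $X$ is Einstein. Then $X$ is compact, and by Hitchin's theorem \cite[Theorem 13.30]{Be} it is $\SS^4$ or $\CPb$. If $X=\SS^4$, then for large $i$ the manifold $M_i$ is a sphere with positive isotropic curvature, and it is round by Theorem \ref{NIC}. If $X=\CPb$, then $M_i=\CPb$ for large $i$ by Theorem \ref{rigid}(2).

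Case 2: $X$ is a quotient of $\RR^4$. The deck group acts freely and fixes the minimum point of the potential, so $X=\RR^4$. Fatou's lemma gives $\liminf\mu(g_i)\ge0$. By Theorem \ref{rigid}(1), $M_i=\RR^4$ for large $i$.

Case 3: $X$ is a quotient of $\SS^3\times\RR$. By Lemma \ref{cyl}, so is $M_i$ for large $i$.

Each case contradicts the choice of $M_i$.
\end{proof}

\section{Integral pinching on closed shrinkers}\label{int}

In dimension four, the soliton constant cancels when \eqref{vv} is integrated against $v$ with the unweighted measure. This leads to a conformally invariant criterion.

\begin{proposition}\label{half}
Let $(M,g,f)$ be a closed oriented four-dimensional shrinker with $384\|W^+\|_2^2\le Y^2$. Then $\lambda_3^+\le R/6$ everywhere, and $b^+(M)=0$.
\end{proposition}
\begin{proof}
Note that $Y>0$, since $R>0$. Multiply \eqref{vv} by $v$ and integrate with respect to the Riemannian measure. Using $\Delta f=2-R$, we get
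\[
-\int_M|\nabla v|^2+\frac12\int_M(2-R)v^2\ge\int_M(1-R-3v)v^2.
\]
That is,
\[
\int_M|\nabla v|^2\le\int_M\Big(\frac R2+3v\Big)v^2=3\int_M\lambda_3^+v^2.
\]
By the definition of $Y$, \eqref{eig} and H\"older's inequality,
\[
Y\|v\|_4^2\le\int_M(24\lambda_3^+-6v)v^2\le\sqrt{384}\,\|W^+\|_2\|v\|_4^2-6\int_Mv^3.
\]
Hence $v\equiv0$.

If $\omega$ is a harmonic self-dual two-form, the Weitzenb\"ock formula and Kato's inequality give
\[
0=\int_M\Big(|\nabla\omega|^2+\frac R3|\omega|^2-2W^+(\omega,\omega)\Big)\ge\Big(\frac Y6-2\sqrt{\tfrac23}\,\|W^+\|_2\Big)\|\omega\|_4^2\ge\frac Y{12}\|\omega\|_4^2.
\]
So $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gap2}]
Let $\varepsilon_0=\min\{2\pi^2/9,\ \varepsilon(3)/4\}$, and write $N=2\chi+3\tau$. If $N\le0$, then \eqref{pinch} forces $W^+\equiv0$, and Theorem \ref{Gap1} applies. So assume $N\ge1$. Both sides of \eqref{pinch} are multiplicative under finite covers, and $\SS^4$ and $\CP$ have no nontrivial oriented smooth quotients. We may therefore assume that $M$ is simply connected.

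By \eqref{yam} and \eqref{pinch},
\begin{equation}\label{Ylow}
Y^2\ge96\pi^2N-48\|W^+\|_2^2\ge\frac{256}3\pi^2N\ge384\|W^+\|_2^2.
\end{equation}
Proposition \ref{half} gives $b^+=0$. Thus $N=4-b^-\le4$, and $\|W^+\|_2^2\le\varepsilon(3)$.

It remains to bound the entropy. Let $V=\int_Me^{-f}dv$ and $\phi^2=e^{-f}/V$. By \eqref{ids},
\[
\int_M(6|\nabla\phi|^2+R\phi^2)dv\le\frac32\int_M(|\nabla f|^2+R)\,dm=3.
\]
Jensen's inequality now gives
\[
-2-\log V=\int_M\log\phi^2\,dm\le\log\int_M\phi^4dv\le\log\frac9{Y^2}.
\]
By \eqref{Ylow}, $\mu(g)\ge\log\frac{16}{27}-2>-3$. Theorem \ref{Gap1} shows that $M$ is $\SS^4$ or $\CPb$.

When $b^-=0$, the constant $2\pi^2/9$ is enough. Indeed, then $\|W^-\|_2=\|W^+\|_2$, so Proposition \ref{half} applies to both orientations, and Theorem \ref{NIC} gives $M=\SS^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gap3}]
Let $M$ be oriented with $192\|W\|_2^2\le Y^2$. Then $Y/6>2\sqrt{2/3}\,\|W^\pm\|_2$, so the Weitzenb\"ock argument above gives $b^+=b^-=0$. Hence $\tau=0$ and
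\[
\|W^+\|_2^2=\|W^-\|_2^2\le Y^2/384.
\]
By Proposition \ref{half}, $M$ has nonnegative isotropic curvature. By Theorem \ref{NIC}, it is covered by $\SS^4$, $\CP$ or $\SS^2\times\SS^2$. In the last two cases $24\|W\|_2^2\ge\int_MR^2dv\ge Y^2$, which is impossible. So $M=\SS^4$.

For the second statement, pass to the universal cover. There \eqref{yam} gives $Y^2\ge24(9-1)\|W\|_2^2=192\|W\|_2^2$, and the first statement applies.
\end{proof}

\section{Weighted integral pinching}\label{wei}

We finally integrate \eqref{vv} with respect to $dm$. The Yamabe inequality is replaced by the logarithmic Sobolev inequality of Bakry and \'Emery \cite{BE}. By \eqref{Eq1}, it states that
\begin{equation}\label{lsi}
\int_M\psi^2\log\psi^2\,dm\le4\int_M|\nabla\psi|^2dm\qquad\text{if }\int_M\psi^2dm=1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Gap4}]
Put $P=24\lambda_3^+-4$. We have $0\le v\le\lambda_3^+$, and by \eqref{weighted} all powers of $\lambda_3^+$ are integrable. Let $\eta=\eta(f/r)$ be a cutoff function, so that $|\nabla\eta|^2\le C/r$. Testing \eqref{vv} with $\eta^2v$ gives
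\[
4\int_M|\nabla(\eta v)|^2dm\le\int_M(P-12v)\eta^2v^2dm+4\int_M|\nabla\eta|^2v^2dm.
\]
Suppose that $v\not\equiv0$, and let $\psi=v/\|v\|_{L^2(m)}$. Letting $r\to\infty$, we find that $\psi\in W^{1,2}(m)$ and
\[
4\int_M|\nabla\psi|^2dm+12\int_Mv\psi^2dm\le\int_MP\psi^2dm.
\]
On the other hand, Jensen's inequality, \eqref{lsi} and \eqref{weighted} give
\[
\int_MP\psi^2dm\le\int_M\psi^2\log\psi^2\,dm+\log\int_Me^Pdm\le4\int_M|\nabla\psi|^2dm.
\]
This is a contradiction, so $v\equiv0$. The same argument applies to the opposite orientation. Thus $M$ has nonnegative isotropic curvature, and Theorem \ref{NIC} applies.

On $\CP$ and $\SS^2\times\SS^2$, at least one of $\lambda_3^\pm$ is identically $\frac13$, which violates \eqref{weighted}. This leaves the four spaces in the statement. On $\SS^2\times\RR^2$ we have $\lambda_3^\pm=R/6=\frac16$, so equality holds in \eqref{weighted}.
\end{proof}

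\begin{thebibliography}{99}

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, Lecture Notes in Math. 1123, Springer, 1985.

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989).

\bibitem{Be} A. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Bi} O. Biquard, \emph{D\'esingularisation de m\'etriques d'Einstein. I}, Invent. Math. 192 (2013).

\bibitem{CCZ} H.-D. Cao, B.-L. Chen and X.-P. Zhu, \emph{Recent developments on Hamilton's Ricci flow}, Surv. Differ. Geom. 12 (2008).

\bibitem{CaCh} H.-D. Cao and Q. Chen, \emph{On Bach-flat gradient shrinking Ricci solitons}, Duke Math. J. 162 (2013).

\bibitem{CRZ} H.-D. Cao, E. Ribeiro Jr. and D. Zhou, \emph{Four-dimensional complete gradient shrinking Ricci solitons}, J. Reine Angew. Math. 778 (2021).

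\bibitem{CaXi} H.-D. Cao and J. Xie, \emph{Four-dimensional complete gradient shrinking Ricci solitons with half positive isotropic curvature}, Math. Z. 305 (2023).

\bibitem{CZ} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010).

\bibitem{CT} X. Cao and H. Tran, \emph{The Weyl tensor of gradient Ricci solitons}, Geom. Topol. 20 (2016).

\bibitem{CW} X. Cao and J.-Y. Wu, \emph{Four-dimensional shrinkers with pinched curvatures}, arXiv:2610.11040.

\bibitem{Cat} G. Catino, \emph{Integral pinched shrinking Ricci solitons}, Adv. Math. 303 (2016).

\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{A conformally invariant sphere theorem in four dimensions}, Publ. Math. IH\'ES 98 (2003).

\bibitem{CCM} J. Cheeger, T. Colding and W. Minicozzi, \emph{Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature}, Geom. Funct. Anal. 5 (1995).

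\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).

\bibitem{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).

\bibitem{ChW} X. Chen and Y. Wang, \emph{On four-dimensional anti-self-dual gradient Ricci solitons}, J. Geom. Anal. 25 (2015).

\bibitem{CM} T. Colding and W. Minicozzi, \emph{Singularities of Ricci flow and diffeomorphisms}, arXiv:2109.06240.

\bibitem{DO} A. Deruelle and T. Ozuch, \emph{Orbifold singularity formation along ancient and immortal Ricci flows}, preprint, 2024.

\bibitem{Gu} M. Gursky, \emph{Four-manifolds with $\delta W^+=0$ and Einstein constants of the sphere}, Math. Ann. 318 (2000).

\bibitem{GL} M. Gursky and C. LeBrun, \emph{On Einstein manifolds of positive sectional curvature}, Ann. Global Anal. Geom. 17 (1999).

\bibitem{Ha86} R. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

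\bibitem{Ha97} R. Hamilton, \emph{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. 5 (1997).

\bibitem{HM} R. Haslhofer and R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011); \emph{A note on the compactness theorem for 4d Ricci shrinkers}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{Iv} T. Ivey, \emph{Local existence of Ricci solitons}, Manuscripta Math. 91 (1996).

\bibitem{Kr} K. Kr\"oncke, \emph{Rigidity and infinitesimal deformability of Ricci solitons}, J. Geom. Anal. 26 (2016).

\bibitem{Kro} P. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, and \emph{A Torelli-type theorem for gravitational instantons}, J. Differential Geom. 29 (1989).

\bibitem{LNW} X. Li, L. Ni and K. Wang, \emph{Four-dimensional gradient shrinking solitons with positive isotropic curvature}, Int. Math. Res. Not. (2018).

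\bibitem{LW20} Y. Li and B. Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{LW24} Y. Li and B. Wang, \emph{Rigidity of the round cylinders in Ricci shrinkers}, J. Differential Geom. 127 (2024).

\bibitem{LZ} Y. Li and W. Zhang, \emph{Rigidity of complex projective spaces in Ricci shrinkers}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{Oz} T. Ozuch, \emph{Noncollapsed degeneration of Einstein 4-manifolds, I and II}, Geom. Topol. 26 (2022).

\bibitem{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes.

\bibitem{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry--Emery Ricci tensor}, J. Differential Geom. 83 (2009).

\bibitem{Wy} W. Wylie, \emph{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem{Yo} T. Yokota, \emph{Perelman's reduced volume and a gap theorem for the Ricci flow}, Comm. Anal. Geom. 17 (2009); Addendum, ibid. 20 (2012).

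\end{thebibliography}

\end{document}
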